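\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\tr{\,{\rm tr}\,}
\def\cG{{\cal G}}
\def\cA{{\cal A}}
\def\ep{\varepsilon}

\begin{document}

\begin{center}
{\Large\sc On The Limits Of Universality In IR Quantum Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 6mm

\begin{quotation}
\noindent
{\large\bf Abstract}. \
Quantum General Relativity is expected to give the long-range force
between two masses in any higher derivative model of quantum gravity.
We test this in the fourth derivative model and in a family of its
superrenormalizable extensions, without expanding in the higher
derivative couplings. At one loop the expectation holds for every power
of $1/r$, mixed graviton-ghost loops included. At order $G^3$ it holds
through $r^{-5}$ and fails at $r^{-6}$. The cloud of massive modes
around a particle is deformed by tides, and this produces a power-law
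force. For heavy point masses we calculate the force at all velocities.
It is non-analytic in the higher derivative couplings, it dominates over
the induced curvature-cubed term, and no choice of real masses removes
it. For quantized sources we find the part with the highest power of the
Lorentz factor exactly in the mass ratios. This gives an explicit
non-universal quantum correction.
\end{quotation}
\vskip 6mm

\section{Introduction}

The effective approach to infrared quantum gravity (IRQG)~\cite{don94}
extracts predictions from quantized General Relativity (GR) without
knowledge of the high energy theory. The best known is the one-loop
term $-41G^2M_1M_2/(10\pi r^3)$ in the Newton potential~\cite{DHB}.
Shapiro~\cite{polemic} observed that the universality of such results
cannot be tested inside GR. He proposed to start from a
renormalizable~\cite{stelle} or superrenormalizable~\cite{highderi}
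model and to find out whether its massive ghosts decouple, especially
from loops with mixed internal lines. He also questioned the use of
diagrams in which the sources are quantized.

Much evidence for universality has appeared since then. The one-loop
non-analytic terms follow from the two-graviton cut~\cite{BDV}, and a
related argument applies to classical sources~\cite{NMS}. Mixed loops
have been calculated in scalar models~\cite{toy}. The strongest result
we know is that of Ref.~\cite{Huber}. There the terms $R^2$ and
$R_{\mu\nu}^2$, treated as perturbations, are found to give no classical
or quantum correction to the potential at any order in $G$. The proof
covers the first order in these couplings, and some amplitudes to all
orders. The first higher derivative correction is then expected to come
from the cube of the curvature~\cite{R3}.

The purpose of this paper is to carry out the test of Ref.~\cite{polemic}
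up to the order at which it fails. Let $\delta\cA$ be the difference
between the amplitudes for scattering of two masses $M_1$, $M_2$ in the
higher derivative theory and in quantum GR. Let $t=-q^2$ be the squared
momentum transfer, and $m$ the mass scale of the extra modes. The results
are the following.

1) Through order $G^2$, $\delta\cA$ is analytic at $t=0$. At order $G^3$
it gives no term in the potential that falls off more slowly than
$r^{-6}$.

2) The $r^{-6}$ term is present. In the fourth derivative model, with
spin-2 and spin-0 masses $m_2$ and $m_0$, and for point sources with
$M_{1,2}\gg m$,
\begin{equation}
\delta V(r)=\frac{G^3M_1^2M_2^2}{20\,r^6}
\left(\frac{84}{m_2^3}-\frac{1}{m_0^3}\right).
\label{main}
\end{equation}
Eq.~(\ref{phase}) extends this to all velocities and to all the models
we consider. The effect is larger by a factor of order $M/m$ than that of
the curvature-cubed term induced by the massive modes.

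3) For quantized sources, the part of this term with the highest power of
the Lorentz factor is given exactly in $M/m$ by Eqs.~(\ref{exact}) and
(\ref{general}). It contains a non-universal correction of relative
order $\hbar$.

The first statement is the expected one, and we derive it in the full
theory. The other two are new to our knowledge. They rest on the tidal
coefficients~\cite{GR06} of a particle. A tidal response in fourth
derivative gravity was studied in Ref.~\cite{Love1}, where the
determination of the gravitational Love number was deferred.
Ref.~\cite{Love2} finds it numerically for non-Schwarzschild black holes
and stresses that perturbative field redefinitions do not exclude it.
Our mechanism is the gravitational analog of the pion cloud contribution
to the nucleon polarizabilities~\cite{BKM}.

In section 2 we separate the diagrams of GR from the rest and establish
the first statement. The tidal coefficients are calculated in section 3
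for a classical source, and their sum is calculated by an independent
method in section 4 for a quantized one. Section 5 gives the force, and
section 6 contains the conclusions.

\section{Which Diagrams Know About Higher Derivatives?}

We use the signature $(-+++)$ and $\hbar=c=1$. A dot denotes contraction
of all indices. Let $\Delta$ be the Lichnerowicz operator. It equals
$-\Box$ on scalars, and in a Ricci-flat space
$(\Delta X)_{\mu\nu}=-\Box X_{\mu\nu}-2R_{\mu\alpha\nu\beta}X^{\alpha\beta}$.
The models are
\begin{equation}
S=\frac{1}{16\pi G}\int d^4x\sqrt{-g}\,
\Big\{R-R_{\mu\nu}F_2(\Delta)R^{\mu\nu}
+\tfrac13RF_2(\Delta)R+\tfrac16RF_0(\Delta)R\Big\}+S_m ,
\label{action}
\end{equation}
where $F_0$ and $F_2$ are polynomials of the same degree. For
$F_s=1/m_s^2$ the braces equal $R-C^2/2m_2^2+R^2/6m_0^2$ up to the
Gauss-Bonnet term, with $C^2$ the square of the Weyl tensor. This is the
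model singled out in Ref.~\cite{polemic}. In general we assume that
$P_s(z)\equiv1+zF_s(z)=\prod_j(1+z/m_{sj}^2)$, with distinct positive
masses for each spin $s=0,2$. Then
\begin{equation}
Q_s(z)\equiv\frac{F_s(z)}{P_s(z)}=\sum_j\frac{w_{sj}}{z+m_{sj}^2},
\qquad
w_{sj}=\prod_{i\ne j}\frac{m_{si}^2}{m_{si}^2-m_{sj}^2}.
\label{Q}
\end{equation}
In the estimates below the ratios of these masses are held fixed.

The action $S_m$ describes two minimally coupled real scalars, or two
point particles. Closed loops of the sources are omitted, as in
Ref.~\cite{Huber}. We use Feynman propagators and dimensional
regularization. The renormalized cosmological constant is zero, and the
two theories are compared at the same physical $G$, $M_1$ and $M_2$.

The first step is a version of the auxiliary field formulation of higher
derivative gravity~\cite{aux}. Define
\[
(\Pi X)_{\mu\nu}=F_2X_{\mu\nu}
-g_{\mu\nu}\big(\tfrac13F_2+\tfrac16F_0\big)\tr X .
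\]
In terms of the Einstein tensor, the braces in (\ref{action}) are
$R-G^{\mu\nu}(\Pi G)_{\mu\nu}$. With a Lagrange multiplier $f_{\mu\nu}$
they can be replaced by
$R-\chi\cdot\Pi\chi+f_{\mu\nu}(G^{\mu\nu}-\chi^{\mu\nu})$.
If $I[g]=\int\sqrt{-g}\,R$, the terms without $\chi$ are $I[g]-I'[g]f$.
We now shift $g_{\mu\nu}=\hat g_{\mu\nu}+f_{\mu\nu}$, which has unit
Jacobian. Taylor's formula gives, exactly,
\begin{equation}
S=\frac{1}{16\pi G}\Big\{I[\hat g]
-\int_0^1\!d\theta\,\theta\,I''[\hat g+\theta f](f,f)
-\int\!\sqrt{-g}\,(\chi\cdot\Pi\chi+f\cdot\chi)\Big\}+S_m[\hat g+f].
\label{split}
\end{equation}
All vertices are local. We fix the gauge for $\hat g$ as in GR, and call
$f$ and $\chi$ the heavy fields. The diagrams without heavy lines are
then those of quantum GR, one by one. Moreover, {\it a vertex with a
single heavy leg occurs only in} $S_m$.

Consider the heavy fields on a Ricci-flat background $\hat g$, and drop
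the hat. Their linearized equations are
\begin{equation}
f=-2\Pi\chi,\qquad (1+2\cG\Pi)\chi=8\pi G\,T,
\label{lin}
\end{equation}
where $T$ is the stress tensor and $\cG$ is the linearized Einstein
operator,
\[
(\cG X)_{\mu\nu}=\tfrac12\Delta\bar X_{\mu\nu}
+\nabla_{(\mu}\nabla^\alpha\bar X_{\nu)\alpha}
-\tfrac12g_{\mu\nu}\nabla^\alpha\nabla^\beta\bar X_{\alpha\beta},
\qquad \bar X=X-\tfrac12g\tr X .
\]
On this background $\Delta$ commutes with traces, divergences and
symmetrized gradients, and $\cG X$ is always conserved. Put
$\Theta_{\mu\nu}=g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu$. Then
$\cG(g\psi)=\Theta\psi$ for a scalar $\psi$, and
$2\cG X=\Delta X+\Theta\tr X$ for conserved $X$. If $T$ is conserved, so
is $\chi$, and (\ref{lin}) and its trace become
\begin{equation}
P_2\,\chi+\tfrac13\Theta(F_2-F_0)\tr\chi=8\pi G\,T,
\qquad P_0\tr\chi=8\pi G\tr T .
\label{chi}
\end{equation}
The value of the action on the solution is $\frac14\int T\cdot f$. Using
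$\int T\cdot\Theta\psi=-\int\tr T\,\Delta\psi$ and
$\Delta(F_2-F_0)=P_2-P_0$, we get
\begin{equation}
W=-4\pi G\int d^4x\sqrt{-g}\,\Big\{T\cdot Q_2(\Delta)T
-\tr T\,\big[\tfrac13Q_2(\Delta)+\tfrac16Q_0(\Delta)\big]\tr T\Big\}.
\label{W}
\end{equation}
For a non-conserved source the same commutation rules show that each
additional term contains a factor $\nabla_\mu T^{\mu\nu}$. In flat space
(\ref{W}) reproduces the Yukawa terms
$-\frac43e^{-m_2r}+\frac13e^{-m_0r}$ of Ref.~\cite{stelle}.

The operator $1+2\cG\Pi$ acts as the identity modulo conserved tensors.
By (\ref{chi}), its determinant in flat momentum space is therefore
$P_2^5P_0$. Hence the heavy propagators have no massless pole.

Now take a diagram of $\delta\cA$, and a connected component of the
subgraph formed by its heavy lines. There are two possibilities.

(a) The component touches both matter lines.

(b) It does not. If it has no cycle, it has at least two end points, and
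these must lie on the same matter line. So in all cases the diagram has
a loop made of heavy and matter lines only.

We expand by regions~\cite{regions} for $|t|\ll m^2,M_i^2$, at fixed
relative Lorentz factor $\gamma>1$. Heavy lines and hard loops shrink to
local vertices, and only loops with soft momenta, of order $q$, can give
a branch point at $t=0$. The difference between the counterterms of the
two theories is counted with the hard loops.

In case (a) one local vertex contains both matter lines. The momentum $q$
can be routed through it, so the soft integrals have no scale and vanish.
These diagrams are analytic at $t=0$ in every order. In case (b) the loop
of heavy and matter lines must be hard, since its soft region is also
scaleless.

At order $G^2$ that loop is the only one. The diagram then has at most a
graviton pole at $t=0$. Covariance fixes the on-shell coupling of a
graviton to a scalar, so the sum of the pole terms only renormalizes $G$
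and $M_i$. Thus $\delta\cA$ is analytic at $t=0$ through one loop. In
particular, a one-loop diagram with both graviton and heavy lines in the
loop is of type (a), and it decouples. Branch points are absent diagram
by diagram, so this conclusion does not depend on whether one keeps the
diagrams with internal matter lines.

At order $G^3$ a diagram of type (b) may have a second, soft loop. The
non-analytic part of $\delta\cA$ is then given by one-loop diagrams of GR
with one insertion of the local action generated by the hard loop. This
action is covariant, because the heavy fields need no gauge fixing. Terms
containing the Ricci tensor or the matter equation of motion can be
removed by field redefinitions. Any four-matter vertices produced in this
way are of type (a). Apart from renormalizations and the Gauss-Bonnet
term, the remaining operators of lowest order are~\cite{GR06,HH,R3}
\begin{equation}
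\delta S=\sum_{i=1,2}\int d\tau_i\,\big(c_E^{(i)}E^2+c_B^{(i)}B^2\big)
+c_3\int d^4x\sqrt{-g}\;C^3 .
\label{EFT}
\end{equation}
Here $E_{\mu\nu}=C_{\mu\alpha\nu\beta}u^\alpha u^\beta$, $u$ is the
four-velocity, $B_{\mu\nu}$ is the magnetic counterpart, and
$C^2=8(E^2-B^2)$. For a scalar field, $\int d\tau\,O$ means the operator
with matrix element $2MO$ at $u=p/M$. We write $c_\pm=c_E\pm c_B$. The
coefficient $c_3$ comes from closed heavy loops and is of order $m^{-2}$.

Each operator in (\ref{EFT}) first contributes to $\delta\cA$ as $|q|^3$,
that is, as $r^{-6}$~\cite{HH,R3}. Operators with more derivatives
contribute at higher powers. This establishes the first statement of the
Introduction.

\section{Does A Point Mass Feel The Tides?}

For a classical source, the term of order $GM^2$ in (\ref{EFT}) is
(\ref{W}) with both stress tensors on the same worldline. We may take the
worldline to be a geodesic, since terms with acceleration are removable.
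Then $T^{\mu\nu}=M\int d\tau\,U^{\mu\nu}\delta(x,z(\tau))$ is conserved,
and $U^{\mu\nu}=u^\mu u^\nu$ is parallel along the curve. Large-mass
expansions of a self-field have been used in the self-force
problem~\cite{Ros}. Here we need the terms quadratic in curvature. They
are local, so we calculate them in Euclidean signature and continue the
result written in terms of $E^2$ and $C^2$.

Write $\Delta=-\Box-N$ and $\Omega_{\alpha\beta}=[\nabla_\alpha,\nabla_\beta]$.
For two points at distance $\tau$ on the geodesic, with their tensor
spaces identified by parallel transport, the kernel of
$e^{-\sigma\Delta}$ is
\[
(4\pi\sigma)^{-2}e^{-\tau^2/4\sigma}\,{\cal D}^{1/2}
\big(1+\sigma a_1+\sigma^2a_2+\dots\big).
\]
In a Ricci-flat space $\nabla^\alpha\Omega_{\alpha\beta}=0$. Through
fourth order in derivatives of the metric, the standard coincidence
limits~\cite{heat} give
\begin{align}
{\cal D}^{1/2}&=1+\tfrac{1}{360}\tau^4E^2,\nonumber\\
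a_1&\simeq\tau^2\big(\tfrac1{180}R_{u\alpha\beta\gamma}R_u{}^{\alpha\beta\gamma}
+\tfrac1{12}\Omega_{u\alpha}\Omega_u{}^\alpha\big),\label{heat}\\
a_2&\simeq\tfrac1{180}C^2+\tfrac1{12}\Omega_{\alpha\beta}\Omega^{\alpha\beta}
+\tfrac12N^2 .\nonumber
\end{align}
An index $u$ denotes contraction with $u^\mu$. The sign $\simeq$ means
that terms linear in $N$ or its derivatives are omitted. They do not
contribute: $N=0$ on scalars, while on tensors $U\cdot NU=2R_{uuuu}=0$,
and likewise for derivatives of $N$.

In four dimensions
$R_{u\alpha\beta\gamma}R_u{}^{\alpha\beta\gamma}=C^2/4$. Further,
$NU=2E$, and $\Omega_{\alpha\beta}$ is an antisymmetric operator acting
on each of the two factors in $U$. Therefore
\[
U\cdot N^2U=4E^2,\qquad
U\cdot\Omega_{u\alpha}\Omega_u{}^\alpha U=-2E^2,\qquad
U\cdot\Omega_{\alpha\beta}\Omega^{\alpha\beta}U=-\tfrac12C^2 .
\]
The integral over $\tau$ is Gaussian, with $\langle\tau^2\rangle=2\sigma$
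and $\langle\tau^4\rangle=12\sigma^2$. It gives
$(4\pi\sigma)^{-3/2}(1+\sigma^2K_s+\dots)$. For the scalar kernel, and
for the tensor kernel contracted with $U$ at both ends, we have
\begin{align}
K_0&=\tfrac1{30}E^2+\tfrac1{360}C^2+\tfrac1{180}C^2
=\tfrac1{10}E^2-\tfrac1{15}B^2,\nonumber\\
K_2&=K_0-\tfrac13E^2-\tfrac1{24}C^2+2E^2
=\tfrac{43}{30}E^2+\tfrac4{15}B^2 .
\label{K}
\end{align}
The curvature-independent term renormalizes $M$. For the next term we
use
\[
\int_0^\infty d\sigma\,e^{-m^2\sigma}\frac{\sigma^2}{(4\pi\sigma)^{3/2}}
=\frac1{16\pi m^3},
\qquad\mbox{and define}\qquad
v_s=\sum_j\frac{w_{sj}}{m_{sj}^3}.
\]
The integral converges, so there is no renormalization ambiguity.
Eq.~(\ref{W}) gives the worldline Lagrangian
$-\frac14GM^2\big[v_2(K_2-\frac13K_0)-\frac16v_0K_0\big]$, that is,
\begin{equation}
c_E=GM^2\Big(\frac{v_0}{240}-\frac{7v_2}{20}\Big),\qquad
c_B=-GM^2\Big(\frac{v_0}{360}+\frac{13v_2}{180}\Big).
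\label{cEB}
\end{equation}

In the fourth derivative model $v_s=1/m_s^3$. In the other models the
weights $w_{sj}$ alternate in sign, and one might hope for a cancellation
between ghosts and normal particles. However, (\ref{Q}) implies
\[
v_s=-\frac4\pi\int_0^\infty dk\;Q_s'(k^2).
\]
The function $1/P_s$ is strictly convex for $z\ge0$, being a product of
positive, decreasing, strictly convex functions. Hence the slope of its
chord, $(1/P_s-1)/z=-Q_s$, is strictly increasing. We conclude that
$v_s>0$, and that $c_B<0$ in every model of our class.

\section{What Changes If The Source Is Quantized?}

For a scalar field $\phi$ there are two kinds of hard loops. In the
first, a closed heavy loop is attached to the matter line at one point,
directly or through a propagator. Matter then enters only through
$\nabla_\mu\phi\nabla_\nu\phi$ and $M^2\phi^2$. Such terms are of order
$GM/m^2$ in (\ref{EFT}). They affect only $c_-$, because $E^2+B^2$
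requires four factors of $u$.

In the second kind, the particle emits and reabsorbs a heavy quantum.
For $M\gg m$ and loop momenta of order $m$ the matter propagators are
eikonal, and the loop reduces to the self-interaction of section 3.
So (\ref{cEB}) holds up to relative corrections of order $m/M$. We now
calculate $c_+$ without this approximation, by a gravitational version of
the Baldin sum rule~\cite{Baldin}.

Put $\hat g=\eta+\kappa h$ with $\kappa^2=32\pi G$. Consider the forward,
helicity-preserving scattering of a graviton with momentum $k$ and
polarization $\ep_\mu\ep_\nu$ on a particle with momentum $p$. Let
$\nu=-k\cdot p$, and let $H(\nu)$ be the contribution of the heavy loops
to this amplitude. It is even in $\nu$. For these external states
$E^2=B^2=\kappa^2\nu^4/2M^4$ and $C^3$ does not contribute. The $\nu^4$
term of $H$ is therefore $\kappa^2c_+\nu^4/M^3$.

To see that this term needs no subtraction, note first that the following
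contributions are polynomials of degree less than four in $\nu$. Loops of
the first kind are at most quadratic in $p$. So are diagrams in which the
two gravitons merge into one; their pole at $t=0$ is removed by the
renormalization of $G$ and $M$. In the terms omitted from (\ref{W}), the
factor $\nabla^\mu T_{\mu\nu}=\nabla_\nu\phi\,(\Box-M^2)\phi$ cancels the
matter propagator and leaves at most three derivatives on the external
scalars.

The rest is the exchange (\ref{W}). By (\ref{Q}) it is a sum of diagrams
with at most two derivatives at each vertex. In the gauge $\ep\cdot p=0$
a single graviton does not couple to an external leg. After Feynman
parametrization the denominators are powers of $D-2a\nu$, where $a$ is a
real function of the parameters,
\begin{equation}
D=x^2M^2+(1-x)m^2>0,
\label{D}
\end{equation}
$x$ is the sum of the parameters of the matter lines, and $m$ is the mass
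exchanged. The singularities thus lie on the real axis, away from
$\nu=0$. The numerator reaches $\nu^4$ only in the box diagrams, which
have four vertices. There $a$ is not identically zero, so the parameter
integral vanishes at large complex $\nu$. Hence $H=o(\nu^4)$, and
\begin{equation}
c_+=\frac{2M^3}{\pi\kappa^2}\int_0^\infty\frac{d\nu}{\nu^5}\,{\rm Im}\,H(\nu).
\label{sum}
\end{equation}

The cut describes the tree process $h\phi\to X\phi$, where $X$ is a
massive mode coupled to $T_{\mu\nu}$ or to its trace. By (\ref{W}), the
squared couplings of the canonically normalized modes are
\begin{equation}
g_2^2=-8\pi G\,w_{2j},\qquad g_0^2=\tfrac43\pi G\,w_{0j}.
\label{g}
\end{equation}
A negative value signals a ghost. We use only the cutting rules, so
positivity is not needed.

To find the tree amplitudes we solve the wave equations to first order in
the metric $\eta_{\mu\nu}+\lambda\ep_\mu\ep_\nu$, with
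$\lambda=\kappa e^{ikx}$ and $\ep^2=\ep\cdot k=0$. Let the scalars and $X$
have incoming momenta $p_1$, $p_2$ and $l$. We now choose the gauge
$\ep\cdot l=0$ and put
\[
\alpha=\ep\cdot p_1=-\ep\cdot p_2,\qquad n_i=k\cdot p_i,\qquad
\beta=\frac1{n_1}+\frac1{n_2}.
\]
The spin-2 polarizations are spanned by $e^\mu e^\nu$ with
$e^2=e\cdot l=0$. With $Z=(\ep\cdot e)k-(k\cdot e)\ep$, the solutions of
$(\Delta+M^2)\phi=0$ and $(\Delta+m^2)X=0$ are
\begin{gather*}
\phi_i=e^{ip_ix}\Big(1+\frac{\lambda\alpha^2}{2n_i}\Big),\qquad X=e^{ilx},\\
X^{\mu\nu}=e^{ilx}\Big[e^\mu e^\nu+\lambda\Big(\frac{Z^\mu Z^\nu}{2k\cdot l}
-(\ep\cdot e)\,\ep^{(\mu}e^{\nu)}\Big)\Big].
\end{gather*}
The last one is transverse and traceless in the curved metric. At unit
coupling, the spin-2 amplitude is the term linear in $\lambda$ in
$2X^{\mu\nu}\partial_\mu\phi_1\partial_\nu\phi_2$:
\begin{align}
\frac{A_2}{\kappa}&=\alpha^2\Big[\frac{(e\cdot p_2)^2}{n_1}
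+\frac{(e\cdot p_1)^2}{n_2}\Big]+\alpha(\ep\cdot e)\,e\cdot(p_2-p_1)
+\frac{(Z\cdot p_1)(Z\cdot p_2)}{n_1+n_2}\nonumber\\
&=\frac{(J\cdot e)^2}{\beta},\qquad
J=\ep+\alpha\Big(\frac{p_2}{n_1}-\frac{p_1}{n_2}\Big).
\label{A2}
\end{align}
The perfect square is an instance of the known factorization of graviton
amplitudes~\cite{Choi}. On shell $\tr T=-M^2\phi^2-\frac12\Box\phi^2$, so
the spin-0 amplitude is
\begin{equation}
A_0=-\kappa\,(M^2+\tfrac12m^2)\,\alpha^2\beta .
\label{A0}
\end{equation}

Momentum conservation gives $p_1\cdot l=n_2+m^2/2$,
$\,p_2\cdot l=n_1+m^2/2$ and $p_1\cdot p_2=M^2-m^2/2-n_1-n_2$. For the
part of $J$ orthogonal to $l$ it follows that
\[
J_\perp\cdot J_\perp^*=1-\rho,\qquad |J_\perp\cdot J_\perp|^2=\rho^2,\qquad
\rho=(M^2-\tfrac14m^2)|\alpha|^2\beta^2 .
\]
The sum over the five polarizations is then
$\sum|A_2|^2=\kappa^2\beta^{-2}\big[(1-\rho)^2-\frac13\rho^2\big]$.

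In the physical region put $n_1=-\nu$ and $n_2=(1-x)\nu$, where $x$ is
now the light-cone momentum fraction of $X$. The two-body phase space is
$dx/8\pi$. With $D$ as in (\ref{D}), define $y=D/[2\nu x(1-x)]$. The
quantity $2|\alpha|^2$ is the square of the part of $p_1$ orthogonal to
$k$ and $l$, and equals $[2\nu x(1-x)-D]/x^2$. The physical region is
therefore $0<x,y<1$, and
\[
\beta=\frac{2x^2y}{D},\qquad |\alpha|^2\beta=1-y,\qquad
\rho=2\zeta\,y(1-y),\qquad \zeta\equiv\frac{x^2(M^2-m^2/4)}{D}.
\]
A mode of spin $s$ contributes to (\ref{sum}) the amount
\[
\frac{g_s^2M^3}{8\pi^2\kappa^2}\int_0^1dx\,\Big[\frac{2x(1-x)}{D}\Big]^4
\int_0^1dy\,y^3\sum|A_s|^2 .
\]
The integrals of $y$, $y^2(1-y)$ and $y^3(1-y)^2$ are $1/2$, $1/12$ and
$1/60$. We arrive at
\begin{align}
c_+={}&-\frac{2GM^3}{\pi}\sum_jw_{2j}\int_0^1dx\,\frac{(1-x)^4}{D_{2j}^2}
\Big(1-\frac23\zeta_{2j}+\frac4{45}\zeta_{2j}^2\Big)\nonumber\\
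&+\frac{2GM^3}{45\pi}\sum_jw_{0j}\Big(M^2+\frac{m_{0j}^2}{2}\Big)^2
\int_0^1dx\,\frac{x^4(1-x)^4}{D_{0j}^4},
\label{exact}
\end{align}
where the subscripts mean that $m=m_{sj}$. This formula holds for all
ratios of the masses.

For $M\gg m$ substitute $x=zm/M$ and expand to first order in $m/M$. For
$n=0,1,2$,
\[
Mm^3\int_0^1dx\,\frac{(1-x)^4(xM)^{2n}}{D^{n+2}}
=\int_0^\infty\frac{z^{2n}\,dz}{(1+z^2)^{n+2}}-\frac{3}{2(n+1)}\frac mM
+O\Big(\frac{m^2}{M^2}\Big).
\]
The integrals over $z$ are $\pi/4$, $\pi/16$ and $\pi/32$. Since
$\sum_jw_{sj}/m_{sj}^2=F_s(0)$, we obtain
\begin{equation}
c_+=GM^2\Big(\frac{v_0}{720}-\frac{19v_2}{45}\Big)
+\frac{\hbar\,GM}{45\pi}\Big[94F_2(0)-F_0(0)\Big]
+O\Big(\frac{\hbar^2G}{m}\Big).
\label{expand}
\end{equation}
Here $\hbar$ is restored with $m_{sj}$ regarded as inverse lengths, as
they are in the classical action. The first term equals $c_E+c_B$ from
(\ref{cEB}), because $\frac1{240}-\frac1{360}=\frac1{720}$ and
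$\frac7{20}+\frac{13}{180}=\frac{19}{45}$. The heat kernel and the sum
rule thus agree for each spin. The second term is a quantum correction.

\section{Where Does The Universality End?}

An invariant measure of the force is the phase
\[
\delta\Phi(b)=\frac{1}{4M_1M_2\sqrt{\gamma^2-1}}
\int\frac{d^2q}{(2\pi)^2}\,e^{iq\cdot b}\,\delta\cA
\]
at large impact parameter $b$. The $|q|^3$ term comes from the soft
triangle diagrams. Its contribution to the phase is known to equal
(\ref{EFT}) evaluated on straight worldlines in the linearized fields of
the bodies~\cite{HH,CS,R3}. We repeat the short calculation. Along the
first worldline $r^2=b^2+z^2$ and $d\tau=dz/\sqrt{\gamma^2-1}$. With
$\xi=(\gamma^2-1)b^2/r^2$, the field of the second body gives
\[
E^2=\frac{6G^2M_2^2}{r^6}\,(1+3\xi+3\xi^2),\qquad
E^2-B^2=\frac{6G^2M_2^2}{r^6}.
\]
The integrals of $b^5/r^6$, $b^7/r^8$ and $b^9/r^{10}$ over $z$ are
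$3\pi/8$, $5\pi/16$ and $35\pi/128$. At order $G^3$, therefore,
\begin{equation}
\delta\Phi=\frac{9\pi G^2M_2^2}{64\,b^5\sqrt{\gamma^2-1}}
\Big[c_+^{(1)}(35\gamma^4-30\gamma^2+3)+8c_-^{(1)}\Big]
+(1\leftrightarrow2)+\Phi_3+O(b^{-6}).
\label{general}
\end{equation}

The term $\Phi_3$ comes from $C^3$. One of the bodies enters it linearly,
through its stress tensor. So $\Phi_3$ is
$c_3G^3M_1M_2(M_1+M_2)/(b^5\sqrt{\gamma^2-1})$ times a polynomial of
degree at most two in $\gamma$. The coefficient of
$\gamma^4/(b^5\sqrt{\gamma^2-1})$ in (\ref{general}) is thus determined
completely by (\ref{exact}), for any masses. By (\ref{expand}), its first
quantum correction for heavy sources is
\begin{equation}
\frac{7}{64}\,G^3M_1M_2(M_1+M_2)\Big[94F_2(0)-F_0(0)\Big].
\label{quantum}
\end{equation}
In the fourth derivative model the bracket is $94/m_2^2-1/m_0^2$.

For $M_i\gg m$ both $\Phi_3$ and the quantum parts of $c_\pm$ are
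suppressed by $m/M_i$. Substituting (\ref{cEB}), we find the complete
leading deviation from quantum GR,
\begin{equation}
\delta\Phi=\frac{\pi G^3M_1^2M_2^2}{b^5\sqrt{\gamma^2-1}}
\left[\frac{35\gamma^4-30\gamma^2+43}{2560}\,v_0
-\frac{665\gamma^4-570\gamma^2+157}{160}\,v_2\right].
\label{phase}
\end{equation}
For slow motion $\delta\Phi=-\int\delta V\,dt$, which gives
\[
\delta V=\frac{G^3M_1^2M_2^2}{20\,r^6}\,(84v_2-v_0),
\]
and in particular (\ref{main}). The static term can be tuned to zero, but
the function (\ref{phase}) cannot. Its two polynomials are linearly
independent, and we have shown that $v_s>0$.

This result does not contradict Ref.~\cite{Huber}. If $Q_s(\Delta)$ is
expanded in powers of $\Delta$, the self-interaction (\ref{W}) becomes a
series of contact terms which vanish in dimensional regularization. The
true coefficient $1/m_s^3$ is the power $3/2$ of the coupling in
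(\ref{action}), and no order of that expansion contains it. In the
effective theory it has to be supplied through the operators (\ref{EFT}).

Finally, we compare sizes. The calculation applies to bodies much smaller
than $1/m$, with $GM_im\ll1$ so that their clouds are weak, and to
$r\gg1/m$. The ratio of (\ref{main}) to the universal one-loop quantum
term is of order $GM_1M_2/(mr)^3$. Suppose that $m$ is far below the
Planck mass and the sources are far above it. Then the non-universal term
is the larger of the two throughout the range
$1\ll mr\ll(GM_1M_2)^{1/3}$. The formulas do not apply to bodies larger
than $1/m$, or to Schwarzschild black holes, which carry no
cloud~\cite{Love2}.

\section{Conclusions}

We have performed the test of IRQG proposed in Ref.~\cite{polemic} for
the models (\ref{action}). The mixed graviton-ghost loops decouple at one
loop, where all long-range terms are those of quantum GR. The first
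deviation appears at order $G^3/r^6$. For heavy point masses it is given
by (\ref{phase}) and is present in every model of the class. It cannot be
avoided by leaving the sources unquantized, since it then comes from tree
diagrams. For quantized sources the same effect comes from loops of
matter and heavy lines, and has the quantum corrections contained in
(\ref{exact}).

We have not calculated $c_3$ or the quantum part of $c_-$. They are
needed for the lower powers of $\gamma$ in (\ref{general}) beyond the
leading order in $m/M$, and do not affect (\ref{main}), (\ref{exact}),
(\ref{quantum}) or (\ref{phase}). Models with complex masses, and
theories with other massless fields, need a separate analysis.

\end{document}
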